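\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Hess}{\mathsf{Hess}}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bb}[1]{\mathbb{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Splitting for manifolds with a parabolic boundary component]{A splitting theorem for manifolds with a parabolic mean-convex boundary component and a counterexample}
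\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Kasue's splitting theorem for manifolds with non-negative Ricci curvature and disconnected mean-convex boundary remains true when one boundary component is parabolic rather than compact. No other assumption is made on that component. For the warped product theorem of Croke and Kleiner, the answer depends on which component is parabolic:
\begin{itemize}
\item if it is the one with $H\geq 1$, the splitting holds in every dimension;
\item if it is the one with $H\geq -1$, the splitting holds in dimensions $2$ and $3$, and fails in every dimension $n\geq 4$.
\end{itemize}
This settles all cases of a question of Cucinotta and Mondino. The splitting is obtained from a flux estimate for tall graphs of prescribed mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

Among the versions with boundary of the Cheeger--Gromoll splitting theorem is a result of Kasue \cite{Kasue}: if a manifold with non-negative Ricci curvature has disconnected mean-convex boundary, and one boundary component is compact, then it is the product of that component with an interval. Croke and Kleiner \cite{CK} found the corresponding warped product theorem for $\Ric\geq-(n-1)$. Compactness cannot simply be dropped, as the region of $\bb R^4$ between a catenoid and a hyperplane shows. Cucinotta and Mondino \cite{CM} replaced it by parabolicity, at the price of two further curvature assumptions on the boundary.

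We use the following conventions. Unless otherwise stated, manifolds are smooth, connected, complete and of dimension $n\geq2$. If $\nu$ is the outer unit normal of $\partial M$, then
\[
\II(X,Y):=g(\nabla_X\nu,Y),\qquad H:=\frac{1}{n-1}\tr\II .
\]
A manifold $S$ without boundary is \emph{parabolic} if it has no positive Green function. Equivalently, for each compact $K\subset S$ there are functions $\phi\in C_c^\infty(S;[0,1])$, equal to $1$ on $K$, with $\int_S|\nabla\phi|^2$ arbitrarily small.

\begin{thm*}[{\cite[Theorems 1.1--1.3]{CM}}]
Let $\kappa\in\{0,1,-1\}$ and let $M^n$ have $\Ric_M\geq-(n-1)\kappa^2$ and disconnected boundary. Suppose that a component $S$ of $\partial M$ is parabolic, that $\II_S\geq\kappa$ and $\Ric_S\geq0$, and that $H_{\partial M\setminus S}\geq-\kappa$. Then $M$ is isometric to $(S\times[0,l],\,e^{-2\kappa t}g_S+\de t^2)$ for some $l>0$.
\end{thm*}

In \cite[Remark 1.5]{CM} they ask whether the conditions $\II_S\geq\kappa$ and $\Ric_S\geq0$ can be replaced by $H_S\geq\kappa$, and they expect a positive answer in all three cases. Our first result confirms this for $\kappa=0$ and $\kappa=1$.

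\begin{thm}\label{T1}
Let $\delta\in\{0,1\}$ and let $M^n$ have $\Ric_M\geq-(n-1)\delta$ and disconnected boundary with $H_{\partial M}\geq-\delta$. Suppose that a component $S$ of $\partial M$ is parabolic and has $H_S\geq\delta$.

Then $M$ is isometric to $(S\times[0,l],\,e^{-2\delta t}g_S+\de t^2)$ for some $l>0$, and $\Ric_S\geq0$.
\end{thm}

For $\kappa=-1$ the expected statement is false.

\begin{thm}\label{T2}
For every $n\geq4$ there is a manifold $M^n$ with $\Ric_M>-(n-1)$ whose boundary has exactly two components $S$ and $S_1$, such that $S$ is parabolic, $H_S>-1$, and $H_{S_1}=1$.
\end{thm}

Since the inequalities are strict, this manifold is not one of the warped products above. The restriction $n\geq4$ is optimal: as an application of Theorem \ref{T1}, we show that parabolicity is not needed in lower dimensions. For $\Ric\geq0$ and $n=3$, the analogous statement is \cite[Corollary 1.7]{CM}.

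\begin{corollary}\label{C1}
Let $n\leq3$ and let $M^n$ have $\Ric_M\geq-(n-1)$ and disconnected boundary with $H_{\partial M}\geq-1$. If a component $S_1$ of $\partial M$ has $H_{S_1}\geq1$, then $M$ is isometric to $(S_1\times[0,l],\,e^{-2t}g_{S_1}+\de t^2)$ for some $l>0$.
\end{corollary}

A second application is a Frankel property with no compactness or bounded geometry assumption.

\begin{corollary}\label{C2}
Let $\Sigma_1,\Sigma_2$ be disjoint, connected, properly embedded minimal hypersurfaces in a manifold without boundary with $\Ric\geq0$. If $\Sigma_1$ is parabolic, then both are totally geodesic, and a component of their complement is isometric to $S\times(0,l)$, where $S$ is $\Sigma_1$ or a double cover of it.
\end{corollary}

\begin{remark}[On previous related results]
Two partial answers for $\kappa=0$ appear in \cite[Section 5]{CM}. Both assume $\Ric_{n-2}\geq0$, together with either stability and minimality of the parabolic component, or a volume growth condition which implies parabolicity. Theorem \ref{T1} contains both. The spectral version of Kasue's theorem by Antonelli, Li and Sweeney \cite{ALS} requires a compact component. Mazet's half-space theorem \cite{Mazet} treats parabolic surfaces in $3$-manifolds under bounded geometry assumptions. In Euclidean space, Colding and Minicozzi \cite{CoMi} show that a power of the distance between two minimal hypersurfaces is superharmonic, which covers that case of Corollary \ref{C2}.
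\end{remark}

Let us describe the proof of Theorem \ref{T1}. The gluing argument of \cite{CM} is unavailable without a bound on $\II_S$. Instead, we take a cut-off function $\phi$ on $S$ with small energy and solve a family of prescribed mean curvature equations with boundary value $L\phi$, where $L$ is large. The graphs of the solutions rotate about their common boundary, and the flux of their normal speed $N$ is the rate of rotation. The divergence theorem bounds the total angle of rotation in $L^2$. Hence the total flux is of order at most $L\|\nabla\phi\|_{L^2}$, and $\II_S$ never enters. The Jacobi equation then gives $N\geq1$, in an integral sense, on the relevant part of the graphs. In the limit we obtain a $1$-Lipschitz function which calibrates a path from $S$ to another boundary component, and the classical argument applies.

Several ingredients are borrowed. The barriers are Serrin's \cite{Serrin}. We localize with a potential of the kind used for $\mu$-bubbles \cite{Gromov,Zhu}. Letting $L\to\infty$ is a form of elliptic regularization, as in \cite{HI}, and the bound on $N$ is reminiscent of the Lipschitz estimate for total variation minimizers in \cite{CCN}. For a different use of graphs in splitting theorems, see \cite{CMR}.

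For Theorem \ref{T2}, we start from a slab over a tree-like manifold and attach very long fingers along convex corners of its upper boundary. As in \cite{Lott}, a small sphere factor plays the role of a weight.

\section{Preliminary lemmas}

From now on, $m:=n-1$. For a function $u$ on a compact manifold $\Omega^n$ with boundary, set
\[
W:=\sqrt{1+|\nabla u|^2},\qquad \Theta:=1/W,\qquad X:=\nabla u/W,\qquad \cM u:=\dv X .
\]
Let $\cG=\{t=u\}\subset\Omega\times\bb R$ be the graph. Its upward normal is $(-X,\Theta)$ and its area element is $W\,\de\Vol$. We identify functions on $\cG$ and on $\Omega$, so that
\begin{equation}\label{E|lap}
\Delta_\cG v=\Theta\dv\big(W(\nabla v-\langle X,\nabla v\rangle X)\big).
\end{equation}
Suppose that $\cM u=f(x,u)$. Let $A$ be the second fundamental form of $\cG$, with $\tr A=f$, and let $e:=\nabla^\cG t$. Then
\begin{equation}\label{E|id}
|e|^2=1-\Theta^2,\qquad \nabla^\cG\Theta=-A(e),\qquad \dv_\cG e=f\Theta .
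\end{equation}
If $u$ and $f$ depend on a parameter, the normal speed $N:=\Theta\dot u$ solves the Jacobi equation
\begin{equation}\label{E|jac}
\Delta_\cG N+PN=\dot f,\qquad P:=|A|^2+\Ric(X,X)+\langle X,\nabla_xf\rangle-\Theta\,\partial_tf .
\end{equation}
For vertical translations, this reads $\Delta_\cG\Theta+P\Theta=-\partial_tf$.

\begin{lemma}\label{L|dir}
Let $\Omega$ be compact and connected, with non-empty smooth boundary. Let $\phi\in C^\infty(\partial\Omega;[0,1])$, and let $f^\pm_\lambda(x)\geq0$ be smooth in $(x,\lambda)\in\Omega\times[0,D]$, with $\partial_\lambda f^+\leq0\leq\partial_\lambda f^-$. Assume that, on $\partial\Omega$,
\begin{equation}\label{E|bar}
mH\geq f^+_\lambda\ \text{ where }\phi>0,\qquad mH+f^+_\lambda-f^-_\lambda\geq0\ \text{ where }\phi<1 .
\end{equation}
Then there is a smooth non-decreasing $\beta:\bb R\to[0,1]$, equal to $1$ on $[0,\infty)$, such that for every $L\geq0$ the problem
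\[
\cM u=f_\lambda(x,u):=f_\lambda^+(x)\beta(u)-f_\lambda^-(x)\beta(L-u),\qquad u|_{\partial\Omega}=L\phi,
\]
has a solution $u_\lambda$, smooth in $(x,\lambda)$, with $-1\leq u_\lambda\leq L+1$ and $\partial_\lambda u_\lambda\geq0$.
\end{lemma}

\begin{proof}
Let $d$ be the distance from $\partial\Omega$. For small $\tau\in(0,1)$, the function $v:=-2d+d^2/\tau$ is smooth on $\{d\leq\tau\}$, where it satisfies
\[
\cM v\geq 2\cdot5^{-3/2}\tau^{-1}-|\Delta d|>\sup(f^++f^-).
\]
Fix such a $\tau$ and take $\beta=0$ on $(-\infty,-\tau]$. We prove a priori estimates.

\smallskip
\textbf{Step 1.} Height bounds. We have $f\leq0$ for $t\leq-\tau$ and $f\geq0$ for $t\geq L+\tau$. Testing the equation with $(u+\tau)^-$ and $(u-L-\tau)^+$ gives $-\tau\leq u\leq L+\tau$. Comparison with $v$ and $L-v$ on $\{d\leq\tau\}$ then gives
\begin{equation}\label{E|height}
-2d\leq u\leq L+2d .
\end{equation}

\textbf{Step 2.} Boundary gradient bound. Let $\bar x$ be the boundary point closest to $x$, and set
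\[
B^\pm(x):=L\phi(\bar x)\pm\psi(d(x)),\qquad \psi(d):=\mu^{-1}\log(1+Kd),\qquad\mu\geq1 .
\]
Then $\psi''=-\mu\psi'^2$ and $d\psi'\leq1$. Given $\mu$, choose $d_0$ small and then $K$ large, so that $\psi'\geq2$ on $[0,d_0]$ and $\psi(d_0)\geq L+1$. Thus $B^-\leq u\leq B^+$ on the boundary of $\{d\leq d_0\}$. We use the formula $W^3\cM B=W^2\Delta B-\Hess B(\nabla B,\nabla B)$, together with $W^3=\psi'^3+O(\psi')$ and $\Delta d=-mH(\bar x)+O(d)$. This gives
\begin{equation}\label{E|serrin}
W^3\big(\pm\cM B^\pm+mH(\bar x)\big)\leq\psi''+C\psi'^2+Cd\psi'^3\leq(2C-\mu)\psi'^2,
\end{equation}
with $C$ independent of $\mu$ and $K$.

At a positive maximum of $u-B^+$ we have $u>0$, and $\phi(\bar x)<1$ by \eqref{E|height}. Hence $\cM B^+\geq f^+-f^-\geq-mH(\bar x)-Cd$ there. At a negative minimum of $u-B^-$ we have $\phi(\bar x)>0$, so that $\cM B^-\leq f^+\leq mH(\bar x)+Cd$. Since $W^3d\leq C\psi'^2$, both alternatives contradict \eqref{E|serrin} for large $\mu$. Therefore $B^-\leq u\leq B^+$, which bounds $|\nabla u|$ on $\partial\Omega$.

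\smallskip
\textbf{Step 3.} Conclusion. Since $\partial_tf\geq0$ and $P\geq-C$, we have $\Delta_\cG\Theta\leq C\Theta$. At an interior minimum of $\log\Theta-K't$, \eqref{E|id} gives
\[
0\leq C-K'^2(1-\Theta^2)+K'\sup|f|.
\]
For large $K'$ this forces $\Theta\geq1/2$ at that point. Hence $|\nabla u|$ is bounded on $\Omega$. Higher order bounds follow from \cite[Theorem 13.2]{GT} and Schauder theory.

Because $\partial_tf\geq0$, the linearized Dirichlet problem is uniquely solvable and satisfies the maximum principle. We can thus use the continuity method. First take $L=0$ and right-hand side $sf_0$, $s\in[0,1]$; here \eqref{E|height} replaces Step 2. Then increase $L$, and finally $\lambda$. The inequality $\partial_\lambda u\geq0$ follows from $\partial_\lambda f\leq0$.
\end{proof}

The next lemma reduces the splitting to the existence of a calibration. It adapts the argument of \cite{Kasue,CK}.

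\begin{lemma}\label{L|cal}
Let $M$ and $S$ be as in Theorem \ref{T1}. Suppose that $\Psi:M\to\bb R$ is $1$-Lipschitz, locally constant on $\partial M$, zero on $S$, and that $\Psi(y)=\sd_S(y)$ for some $y\in\partial M\setminus S$. Then the conclusion of Theorem \ref{T1} holds.
\end{lemma}

\begin{proof}
Call a unit speed path $c$ starting on $S$ \emph{calibrated} if $\Psi(c(t))=t$. Such a path meets $\partial M$ at most at its endpoints. Indeed, if $c(t_0)$ lies on a boundary component, then $c(t)$ has distance $|t-t_0|$ from that component. If $t_0$ were not an endpoint, both branches of $c$ would leave $c(t_0)$ along the inner normal geodesic, whereas $c$ is injective.

Let $S_1$ be the component containing $y$ and let $l:=\Psi(y)$. Then $\sd_S+\sd_{S_1}\geq l$. The set $Z$ of interior points where equality holds is closed in $M\setminus\partial M$. It is non-empty because a shortest path from $S$ to $y$ is calibrated.

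If $x\in Z$, any shortest paths from $S$ to $x$ and from $x$ to $S_1$ together form a calibrated path. By compactness, shortest paths from points near $x$ to $S$, or to $S_1$, avoid all other boundary components. Laplacian comparison therefore gives $\Delta\sd_S\leq-m\delta$ and $\Delta\sd_{S_1}\leq m\delta$ near $x$, in the barrier sense. By the strong maximum principle, $Z$ is open.

Hence $\sd_S+\sd_{S_1}\equiv l$. Every point lies on a calibrated path from $S$ to $S_1$, so $\partial M=S\cup S_1$. Under our curvature assumptions, constancy of $\sd_S+\sd_{\partial M\setminus S}$ implies that the metric is $e^{-2\delta t}g_S+\de t^2$; see \cite{CK} or \cite[Lemma 2.2]{CM}. For this metric, $\Ric_S=\Ric_M+m\delta g\geq0$ on $TS$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Write $S':=\partial M\setminus S$. The main step is the following.

\begin{proposition}\label{P|main}
In the setting of Theorem \ref{T1}, assume that $\pi_1(S)\to\pi_1(M)$ is onto. Let $\gamma$ be a path from $S$ to $y\in S'$ and let $0<D<\min_\gamma(\sd_S+\sd_{S'})$. Then there is a $1$-Lipschitz function $\Psi$, locally constant on $\partial M$, with $\Psi=0$ on $S$ and $\Psi(y)=D$.
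\end{proposition}

\begin{proof}
\textbf{Step 1.} We choose the forcing term.

By truncating and smoothing multiples of $\sd_S$ and $\sd_{S'}$, we find $\theta<1$ and non-negative $a,b\in C_c^\infty(M)$ with
\[
|\nabla a|,|\nabla b|\leq\theta,\qquad a|_S=0,\qquad b|_{S'}=0,\qquad a+b>D\ \text{ on }\overline U.
\]
Here $U$ is a bounded connected Lipschitz neighbourhood of $\gamma$ in $M$. Let $\psi(s):=\exp(\frac{2s}{1-\theta}-\frac1s)$ for $s>0$ and $\psi(s):=0$ for $s\leq0$. For $\lambda\in[0,D]$, set
\[
k^+:=\psi(a-\lambda),\quad k^-:=\psi(b-D+\lambda),\quad k:=k^+-k^-,\quad q:=-\partial_\lambda k .
\]
Then $k^+=0$ on $S$, $k^-=0$ on $S'$, and $q>0$ on $\overline U\times[0,D]$. Since $2\psi\leq(1-\theta)\psi'$, we also have
\begin{equation}\label{E|k}
|\nabla k|+2|k|\leq q .
\end{equation}

\textbf{Step 2.} We pass to a compact domain.

Fix $\epsilon>0$ and a compact set $K\subset M$ containing the supports of $a$ and $b$. As $S$ is parabolic, there is $\phi\in C_c^\infty(S;[0,1])$ with $\phi=1$ on $S\cap K$ and $\|\nabla\phi\|_{L^2(S)}\leq\epsilon$. Let $\xi\in C_c^\infty(M;[0,1])$ equal $1$ near $K\cup\operatorname{supp}\phi$, and let $r\geq0$ be smooth and proper with $|\nabla r|\leq1$. For $R$ large and $\eta\in(0,1)$, define
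\[
j:=\frac{2m(1-\xi)}{R-r+\sqrt{(R-r)^2+\eta^2}},\qquad E:=\big(|\nabla j|-j^2/m\big)^+ .
\]
The function $E$ vanishes outside $\operatorname{supp}\xi$, and is $O(1/R)$ on it, uniformly in $\eta$. Fix $R$ with $\operatorname{supp}\xi\subset\{r<R\}$ and $\int_ME\leq\epsilon$. By rounding corners, choose a compact connected domain $\Omega\subset M$ with smooth boundary containing $\{r\leq R+1\}$. Finally, take $\eta$ so small that $j\geq m|H_{\partial\Omega}|$ on $\partial\Omega\cap\{r\geq R\}$.

Extend $\phi$ by zero to $\partial\Omega$ and set $f^+:=m\delta+j+k^+$ and $f^-:=k^-$. Where $\phi>0$, we have $f^+=m\delta\leq mH$. Where $\phi<1$, we have $f^-=0$ and $mH+m\delta+j\geq0$. So Lemma \ref{L|dir} provides solutions $u_\lambda$, with graphs $\cG_\lambda$ and normal speeds $N=\Theta\,\partial_\lambda u\geq0$ vanishing on $\partial\Omega$. In Steps 3 and 4, $C$ denotes constants independent of $L$ and $\lambda$, and $C_0$ denotes constants depending only on $k^\pm$.

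\smallskip
\textbf{Step 3.} We show that the flux $F_\lambda:=-\int_{\cG_\lambda}\Delta_\cG N$ satisfies
\begin{equation}\label{E|flux}
\int_0^DF_\lambda\,\de\lambda\leq C+C_0\epsilon L .
\end{equation}

On $\partial\Omega$, let $p:=\partial_\nu u$ and $J:=\sqrt{1+L^2|\nabla\phi|^2}$, so that $W^2=J^2+p^2$. Define $\vartheta_\lambda\in(0,\pi)$ by $\cos\vartheta_\lambda=\langle X,\nu\rangle=p/W$. Since $\partial_\lambda u$ is non-negative and vanishes on $\partial\Omega$,
\[
\partial_\lambda\vartheta=-J\,\partial_\lambda p/W^2\geq0 .
\]
On $\partial\Omega$ we have $\nabla N=\Theta(\partial_\lambda p)\nu$. Thus \eqref{E|lap} gives $F_\lambda=\int_{\partial\Omega}J\,\partial_\lambda\vartheta$, and
\[
\int_0^DF_\lambda\,\de\lambda=\int_{\partial\Omega}J(\vartheta_D-\vartheta_0)\leq C+\epsilon L\,\|\vartheta_D-\vartheta_0\|_{L^2(\partial\Omega)} .
\]
For $0\leq s\leq s'\leq\pi$, one has $\cos s-\cos s'\geq2\sin^2\frac{s'-s}2\geq\frac2{\pi^2}(s'-s)^2$. The divergence theorem, with $u_0\leq u_D$ and $\partial_tf\geq0$, now yields
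\[
\frac2{\pi^2}\int_{\partial\Omega}(\vartheta_D-\vartheta_0)^2\leq\int_\Omega\big(f_0(x,u_0)-f_D(x,u_D)\big)\leq\int_M(k_0^++k_D^-).
\]
This proves \eqref{E|flux}.

\smallskip
\textbf{Step 4.} Let $\chi:=\min\{N,1\}$ and $\cG^\circ_\lambda:=\cG_\lambda\cap\{0<t<L\}$. We show that, for large $L$,
\begin{equation}\label{E|key}
\frac1L\int_0^D\int_{\cG_\lambda^\circ}\Big(|\nabla^\cG\chi|^2+q(1-\chi)^2\Big)\,\de\lambda\leq C_0\epsilon .
\end{equation}

Multiply \eqref{E|jac} by $1-\chi$, which equals $1$ on the boundary, and integrate by parts. The result is
\begin{equation}\label{E|test}
\int_{\cG_\lambda}\Big(|\nabla^\cG\chi|^2+(1-\chi)(P\chi-\partial_\lambda f)\Big)=F_\lambda .
\end{equation}
Expanding $|A-\frac fm(I-e\otimes e)|^2\geq0$ and using \eqref{E|id}, we get
\[
|A|^2\geq\frac{f^2}m+\frac{2f}m\langle\nabla^\cG\Theta,e\rangle-\frac{f^2\Theta^4}{m^2}.
\]
Consequently,
\[
P\geq P_0+\frac{2f}m\langle\nabla^\cG\Theta,e\rangle-C\Theta,\qquad P_0:=\frac{f^2}m-m\delta-|\nabla_xf| .
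\]
Since $\chi$ vanishes on the boundary and $\int_{\cG_\lambda}\Theta=\Vol(\Omega)$, another integration by parts gives
\[
\Big|\int_{\cG_\lambda}\frac{2f}m\chi(1-\chi)\langle\nabla^\cG\Theta,e\rangle\Big|\leq C\int_{\cG_\lambda}\Theta\,(1+|\nabla^\cG\chi|)\leq C+\frac12\int_{\cG_\lambda}|\nabla^\cG\chi|^2 .
\]
On $\cG^\circ_\lambda$ we have $f=m\delta+j+k$ and $-\partial_\lambda f=q$. The supports of $j$ and $k$ are disjoint, so by \eqref{E|k}
\[
P_0\geq j^2/m-|\nabla j|-2|k|-|\nabla k|\geq-E-q\quad\text{on }\cG^\circ_\lambda.
\]
On the rest of the graph, $P_0\geq-C$ and $-\partial_\lambda f\geq0$. Inserting these bounds in \eqref{E|test} and using $\chi\leq N$, we obtain
\[
\int_{\cG^\circ_\lambda}\Big(\tfrac12|\nabla^\cG\chi|^2+q(1-\chi)^2\Big)\leq F_\lambda+C+\int_\Omega\big(E+C1_{\{u\notin(0,L)\}}\big)\,\partial_\lambda u .
\]
Since $u_\lambda(x)$ is monotone in $\lambda$ with values in $[-1,L+1]$, the integral in $\lambda$ of the last term is at most $\epsilon(L+2)+C$. Together with \eqref{E|flux}, this proves \eqref{E|key}. We fix such an $L\geq1$.

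\smallskip
\textbf{Step 5.} We construct an almost closed $1$-form.

Let $\bar u:=\min\{u^+,L\}$ and define on $\Omega$
\[
\alpha:=-\frac1L\int_0^D\chi\,\de\bar u_\lambda\,\de\lambda,\qquad w:=D-\frac1L\int_0^D\bar u_\lambda\,\de\lambda .
\]
Since $\chi|\nabla u|\leq NW=\partial_\lambda u$, we have $|\alpha|\leq1$. Also, $w=0$ on $S\cap U$ and $w=D$ on $S'\cap U$.

Let $M^+$ be $M$ with an open collar attached along $\partial M$, and extend $\alpha$ to $M^+$ by zero. As $\chi$ is Lipschitz and vanishes on $\partial\Omega$,
\[
\de\alpha=-\frac1L\int_0^D\de\chi\wedge\de\bar u_\lambda\,\de\lambda
\]
in the sense of distributions on $M^+$. Only the component of $\nabla\chi$ orthogonal to $\nabla u$ contributes to $\de\chi\wedge\de u$, so $|\de\chi\wedge\de u|\leq W|\nabla^\cG\chi|$.

Let $K'\subset M$ be compact, and let $\zeta\in C_c^\infty(M;[0,1])$ equal $1$ on $K'$. If $K\supset\operatorname{supp}\zeta$, then $|\dv X|\leq m+k^++k^-$ on $\operatorname{supp}\zeta$. Integrating by parts, the area of the part of $\cG_\lambda^\circ$ over $K'$ is at most
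\[
\Vol(K')+\int_\Omega\zeta\langle X,\nabla\bar u\rangle\leq C_{K'}L,
\]
with $C_{K'}$ independent of $\epsilon$, $K$ and $L$. By \eqref{E|key} and the Cauchy--Schwarz inequality, for all sufficiently large $K$,
\begin{equation}\label{E|closed}
\int_{K'}|\de\alpha|\leq C_{K'}\sqrt\epsilon,\qquad\int_U|\de w-\alpha|\leq C_U\sqrt\epsilon .
\end{equation}

\textbf{Step 6.} Conclusion.

Let $\epsilon\to0$ and let $K$ exhaust $M$. By \eqref{E|closed}, a subsequence of the forms $\alpha$ converges weakly-$*$ in $L^\infty$ to a closed form on $M^+$. This form has norm at most $1$ and vanishes on the collar. Every loop is homotopic to a loop in the collar over $S$, so the limit is exact. Write it as $\de\Psi$, with $\Psi=0$ on $S$. Then $\Psi$ is $1$-Lipschitz and locally constant on $\partial M$.

Moreover, $\de(w-\Psi)\to0$ weakly in $L^1(U)$, and $w-\Psi=0$ on $S\cap U$. By the Poincar\'e and trace inequalities, the traces of $w-\Psi$ on $S'\cap U$ tend weakly to zero. Hence $\Psi(y)=D$.
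\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume first that $\pi_1(S)\to\pi_1(M)$ is onto. Let $\gamma$ be a shortest path from a given point of $S$ to $S'$, and let $y$ be its endpoint. For $x\in\gamma$,
\[
\sd_S(x)+\sd_{S'}(x)=\sd_S(x)+\sd(x,y)\geq\sd_S(y).
\]
We apply Proposition \ref{P|main} with $D\uparrow\sd_S(y)$. By the Arzel\`a--Ascoli theorem we obtain a function as in Lemma \ref{L|cal}, and the splitting follows.

In general, pass to the covering $\hat M$ associated with the image of $\pi_1(S)$. One lift $\hat S$ of $S$ projects isometrically onto $S$, and $(\hat M,\hat S)$ satisfies the assumptions of the previous case. So $\partial\hat M$ has exactly two components, and the second one must lie over $S'$. Thus $\hat S$ is the whole preimage of $S$, and the covering is trivial.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $n\geq4$, and let $\bb T$ be a flat torus of dimension $n-4$ (a point if $n=4$). A \emph{profile} is a surface $B$ with boundary, not necessarily complete, with a metric $g$ and two functions $q,\ell$. For $\epsilon>0$, it defines on $B\times\bb T\times\bb S^2$ the metric
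\begin{equation}\label{E|prof}
g+e^{2q}g_{\bb T}+\epsilon^2e^{2\ell}g_{\bb S^2}.
\end{equation}
Set $z:=(n-4)q+2\ell$. The Ricci tensor of \eqref{E|prof} is block diagonal. Its blocks on $B$, $\bb T$ and $\bb S^2$ are given by
\begin{gather*}
\cR:=\Ric_g-\Hess z-(n-4)\de q^2-2\de\ell^2,\\
\cQ:=-\Delta q-\langle\nabla q,\nabla z\rangle,\qquad \epsilon^{-2}e^{-2\ell}-\Delta\ell-\langle\nabla\ell,\nabla z\rangle .
\end{gather*}
On a compact set, the last one is positive for small $\epsilon$. The boundary has $mH=\cH:=\kappa_g+\partial_\nu z$, where $\kappa_g$ is the geodesic curvature of $\partial B$. We call a profile \emph{$r$-admissible} if
\[
\cR>-mr^2g,\qquad\cQ>-mr^2,\qquad\cH>-mr .
\]
The condition on $\cQ$ is omitted when $n=4$. Admissibility does not involve $\epsilon$, and is unaffected by adding constants to $q$ and $\ell$. At a corner, we require the data and both sides to be smooth, and the inequalities to hold, up to the vertex.

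\begin{lemma}\label{L|finger}
Let a $1$-admissible profile have a corner of interior angle $\alpha\in(0,\pi)$. Then an arbitrarily small neighbourhood of the vertex can be replaced by a compact disc, so that the result is a smooth $1$-admissible profile with the following property. It contains a flat rectangle, on which $q$ and $\ell$ are constant, with two opposite sides of length $T$ in the boundary. The number $T$ is arbitrary, and the rest of the profile does not depend on it.
\end{lemma}

\begin{proof}
Call $\alpha$ \emph{good} if the lemma holds for all corners of angle $\alpha$.

\smallskip
\textbf{Step 1.} A gluing procedure.

Near the vertex, choose coordinates in which $B$ is a straight wedge $C_\alpha\subset\bb R^2$ and $g$ is Euclidean at the vertex. Extend the data smoothly outside the wedge, and subtract from $q,\ell$ their values at the vertex. Dilating by $1/r$ gives $r$-admissible profiles $(g_r,q_r,\ell_r)$, which converge locally smoothly to $(g_{eu},0,0)$ as $r\to0$.

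Cut $C_\alpha$ along an arc $\sigma$ transversal to both sides. A \emph{model} replaces the part containing the vertex by a closed planar region $V$, whose sides continue those of $C_\alpha$ in a $C^1$ way. It carries a $0$-admissible profile $(e^{2p}g_{eu},q,\ell)$, where $p,q,\ell$ and their first derivatives vanish on $\sigma$.

For small $r$, the profile $(e^{2p}g_r,q+q_r,\ell+\ell_r)$ is $0$-admissible on any given compact part of $V$. Along $\sigma$, it joins the rest of the dilated profile in a $C^1$ way. The quantities $\cR,\cQ,\cH$ are affine in the second derivatives of the data and of the boundary curve, with coefficients depending on lower derivatives. Hence mollifying near $\sigma$ preserves $r$-admissibility.

In our models we take $q=p$ and prescribe $p$ and $z$, which determines $\ell$. In terms of Euclidean derivatives and of the Euclidean curvature $\kappa_{eu}$,
\begin{equation}\label{E|conf}
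\begin{split}
\cR={}&-(\Delta p+Dp\cdot Dz)I-D^2z+Dp\otimes Dz+Dz\otimes Dp\\
&-(n-4)\de p^2-2\de\ell^2,\\
e^{2p}\cQ={}&-\Delta p-Dp\cdot Dz,\qquad\quad e^p\cH=\kappa_{eu}+\partial_\nu(p+z).
\end{split}
\end{equation}

\textbf{Step 2.} Small angles are good.

Let $z_0$ be smooth on $[0,\infty)$, zero near $0$, and equal to $3\log x$ for large $x$. Define
\[
p_0(x):=-\int_0^xse^{-z_0(s)}\de s,\quad w:=p_0+z_0,\quad U(x):=1+\int_x^\infty(1+s)e^{-w(s)}\de s .
\]
Both $p_0$ and $U$ have finite limits at infinity, and $U'(0)=-1$. With $\gamma:=\tan(\alpha/2)$, we place the wedge as $C_\alpha=\{|y|\leq\gamma(U(0)-x)\}$ and cut it along $x=0$. Set
\[
V:=\{x\geq0,\ |y|\leq\gamma U(x)\},\quad p:=p_0-\tfrac12A(x)y^2,\quad z:=z_0+\tfrac12A(x)y^2 .
\]
Here $A\geq0$ vanishes near $0$ and is a multiple of $x^{-2}$ for large $x$. On the axis $y=0$, \eqref{E|conf} gives
\[
\cR_{xy}=0,\qquad\cR_{yy}=e^{-z_0},\qquad e^{2p}\cQ=A+e^{-z_0},\qquad\cR_{xx}=A+h,
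\]
where $h$ is independent of $A$, $h(0)=1$, and $h=O(x^{-2})$. We can therefore fix $A$ so that $\cR_{xx}\geq c(1+x)^{-2}$ on the axis, for some $c>0$. Note also that $e^{-z_0}\geq c(1+x)^{-3}$.

For $|y|\leq1$, the diagonal entries and $e^{2p}\cQ$ differ from their values on the axis by $O(y^2(1+x)^{-4})$, while $\cR_{xy}=O(|y|(1+x)^{-3})$. So $\cR>0$ and $\cQ>0$ on $V$ for small $\gamma$. Since $p+z=w$ and $U''+w'U'=-e^{-w}$,
\[
e^p\cH=\gamma(1+\gamma^2U'^2)^{-3/2}\big(e^{-w}-\gamma^2w'U'^3\big).
\]
This is positive for small $\gamma$, because $e^{-w}\geq c(1+x)^{-3}$ and $w'U'^3=O(x^{-7})$. Thus we have a model.

We glue it in as in Step 1, interpolating from $(g_r,q_r,\ell_r)$ to $(g_{eu},0,0)$ on $1\leq x\leq2$, and we fix a sufficiently small $r$. As $x\to\infty$, $p$ converges, $U\to1$, and all derivatives of $p,\ell,U$ tend to zero. A flat strip with constant $q,\ell$ is $r$-admissible, since $r>0$. So, for large $x_1$, we can make $p,q,\ell,U$ constant by interpolation on $[x_1,x_1+1]$, preserving $r$-admissibility. We continue with a flat rectangle of any length, close it with a smooth convex cap, and scale back.

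\smallskip
\textbf{Step 3.} Every angle in $(0,\pi)$ can be decreased.

Let $s$ be the distance from the origin. Place $C_\alpha$ symmetrically about the $x$-axis, opening to the left, with vertex at $(a,0)$, where $1<a<1/\sin(\alpha/2)$. Both sides cross the unit circle transversally. Let $V_0$ be the component of $C_\alpha\cap\{s\geq1\}$ containing the vertex. It is bounded by an arc $\sigma$ of the circle and by two segments, whose union we call $\Gamma$.

Let $z_1:=\frac12(s-1)^2$, so that $D^2z_1$ has eigenvalues $1$ and $1-1/s$. For $\eta>0$, let $p_1$ be the radial solution of $\Delta p_1=-1-\eta$ with $p_1=\partial_sp_1=0$ at $s=1$. By the divergence theorem,
\[
I_\alpha:=\int_\Gamma\big(\eta-\partial_\nu(p_1+z_1)\big)=\eta\,\mathrm{length}(\Gamma)-\int_{V_0}\Big(1-\frac1s-\eta\Big).
\]
Fix $\eta$ so small that $I_\alpha<0$.

For small $\mu>0$, set $p:=\mu p_1$ and $z:=\mu z_1$. Replace the two segments by the curves which leave the endpoints of $\sigma$ with the same tangents and have curvature $\kappa_{eu}=\mu\eta-\partial_\nu(p+z)$. These curves meet on the axis and, together with $\sigma$, bound a region $V$. By \eqref{E|conf},
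\[
\cR\geq\mu\eta-O(\mu^2),\qquad e^{2p}\cQ\geq\mu-O(\mu^2),\qquad e^p\cH=\mu\eta .
\]
So this is a model for small $\mu$. Its angle at the new vertex is $\alpha$ plus the total curvature of the two curves, that is,
\[
\alpha'=\alpha+\mu I_\alpha+O(\mu^2)<\alpha .
\]
By Step 1, $\alpha$ is good if $\alpha'$ is good.

\smallskip
\textbf{Step 4.} Let $(0,\alpha_*)$ be the maximal initial interval of good angles, and suppose that $\alpha_*<\pi$. Choose $a,\eta,\mu$ for the angle $\alpha_*$ as in Step 3. By continuity, the same parameters give a model with $\alpha'<\alpha_*$ for every $\alpha$ near $\alpha_*$. All these angles are good, a contradiction.
\end{proof}

The next lemma is a pointwise statement. It thickens a manifold which has positive scalar curvature and varies only at a large scale $\rho$.

\begin{lemma}\label{L|slab}
Let $(\Sigma^m,g)$ carry functions $\rho>0$ and $u\in[1,3]$, and a trace-free symmetric endomorphism $Q$. Let $\tau_1,\tau_2$ solve $\tau_1''-m\tau_1'=e^{2t}$ and $\tau_2''-2\tau_2'=1$, with zero value and derivative at $t=0$. On $\Sigma\times[0,3]$, set
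\[
G:=\de t^2+g_t,\qquad g_t:=e^{-2t}g(e^{-2Z}\cdot,\cdot),\qquad Z:=\tau_1Q+\tau_2\rho^{-7/2}I .
\]
For each $C>0$ there is $\rho_*(C)$ with the following property. Suppose that at $x\in\Sigma$ we have $\rho\geq\rho_*(C)$ and
\begin{equation}\label{E|slab}
\begin{gathered}
\Ric_g+Q\geq C^{-1}\rho^{-2},\qquad|\nabla^iQ|+|\nabla^i\rho^{-2}|\leq C\rho^{-2-i}\quad(i=0,1,2),\\
\Delta u\leq-C^{-1}\rho^{-13/4},\qquad|\nabla u|+|\nabla^2u|\leq C\rho^{-2}.
\end{gathered}
\end{equation}
Then $\Ric_G>-m$ on $\{x\}\times[0,3]$, and the region $\{0\leq t\leq u\}$ has $H=1$ at $(x,0)$ and $H>-1$ at $(x,u(x))$.
\end{lemma}

\begin{proof}
The shape operator of the slices with respect to $\partial_t$ is $B=-I-Z'$. The normal, mixed and tangential parts of $\Ric_G$ are
\[
-\tr B'-|B|^2,\qquad\dv_{g_t}B-\de\tr B,\qquad\Ric_{g_t}-g_t\big((B'+(\tr B)B)\cdot,\cdot\big).
\]
As bilinear forms, $\Ric_{g_t}-\Ric_g=O(|\nabla^2Z|+|\nabla Z|^2)=O(\rho^{-4})$. Hence the three parts of $\Ric_G+mG$ are
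\[
m\rho^{-7/2}+O(\rho^{-4}),\qquad O(\rho^{-3}),\qquad\Ric_g+Q+O(\rho^{-7/2}).
\]
This form is positive definite for large $\rho$, since $\rho^{-6}=o(\rho^{-7/2}\rho^{-2})$.

At $t=0$ we have $mH=-\tr B=m$. On the graph of $u$,
\begin{align*}
mH&=\tr B-\Delta_{g_t}u+O(|\nabla u|^2)\\
&=-m-e^{2u}\Delta u+O(\rho^{-7/2}),
\end{align*}
which is greater than $-m$ for large $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We build a $3$-manifold $Y$ from necks and hubs arranged in a tree, and apply Lemma \ref{L|slab} to $\Sigma:=Y\times\bb T$.

\smallskip
\textbf{Step 1.} The necks.

Fix a smooth $\psi\geq1$ on $\bb R$ with $\psi(x)=|x|$ for $|x|\geq2$. Let $\rho_i:=2^i\rho_0$, with $\rho_0$ large. A neck of generation $i\geq1$ is $\bb R\times\bb S^2$ with
\[
\rho:=\rho_i\psi(x/\rho_i),\qquad g:=\de x^2+\epsilon_i^2\rho^2g_{\bb S^2}.
\]
On its product with $\bb T$, set $Q:=A\rho^{-2}(I-\frac m2\Pi)$, where $\Pi$ is the projection onto $T\bb S^2$ and $A$ is a constant. Define continuous functions $u_i(x)$ and constants $c_i$ by
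\[
\rho^2u_i'=-1-1_{\{x>0\}}-\int_{-\infty}^x\rho^{-5/4},\quad u_i(-\infty)=c_i,\quad u_i(+\infty)=c_{i+1},
\]
starting from $c_1:=2$. For large $\rho_0$ we have $\int_{\bb R}\rho^{-5/4}\leq1$. Also $c_i-c_{i+1}=O(1/\rho_i)$, so that $3/2\leq u_i\leq2$. Away from $x=0$ we have $\Delta u_i=-\rho^{-13/4}$. On the conical ends,
\begin{equation}\label{E|ends}
u_i=\begin{cases}c_i-\rho^{-1}-\frac{16}5\rho^{-5/4},&x\leq-2\rho_i,\\[2pt]
c_{i+1}+a_i\rho^{-1}-\frac{16}5\rho^{-5/4},&x\geq2\rho_i,\end{cases}
\qquad\text{with }a_i\leq3 .
\end{equation}

The Ricci curvature is $O(\rho^{-2})$ along $\partial_x$, zero along $\bb T$, and $(\epsilon_i^{-2}+O(1))\rho^{-2}$ along $\bb S^2$. Moreover, $|\nabla\Pi|=O(\rho^{-1})$ and $|\nabla^2\Pi|=O(\rho^{-2})$, uniformly in $\epsilon_i$. Choose $A$ large, and then $\epsilon_*\leq1/3$ small. Then \eqref{E|slab} holds on both sides of $x=0$ whenever $\epsilon_i\leq\epsilon_*$, with a constant $C_*$ depending only on $n$ and $\psi$. We fix $\rho_0\geq\rho_*(2C_*)$.

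Over a neck, the region $\{0\leq t\leq u_i\}$ has the form \eqref{E|prof}, with a $1$-admissible profile \emph{independent of $\epsilon_i$}. Since $u_i'$ jumps down at $x=0$, this profile has a corner of angle less than $\pi$. We apply Lemma \ref{L|finger} to it, leaving the length $T=T_i$ undetermined. We then fix $\epsilon_i\leq\epsilon_*$ so small that the Ricci curvature along $\bb S^2$ is positive on the modified region. This choice is independent of $T_i$.

\smallskip
\textbf{Step 2.} The hubs.

Set $\epsilon_0:=a_0:=0$ and choose integers $N_i$, $i\geq0$, with $N_i\epsilon_{i+1}^2>3\epsilon_i^2$. Let $Y_i$ be a $3$-sphere with positive scalar curvature and finitely many tips, near which the metric is a cone $\de\rho^2+\epsilon^2\rho^2g_{\bb S^2}$. We require $N_i$ \emph{outgoing} tips with $\epsilon=\epsilon_{i+1}$ and, if $i\geq1$, one \emph{incoming} tip with $\epsilon=\epsilon_i$.

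To obtain $Y_i$, use the Gromov--Lawson construction \cite{GL} to give a punctured sphere positive scalar curvature and round cylindrical ends. Then close each end by a concave warping function with slope between $0$ and $\epsilon$. Extend $\rho$ to a positive smooth function away from the tips. On $Y_i\times\bb T$, use a partition of unity to interpolate between the tensor $Q$ of Step 1, near the tips, and $\frac{\mathrm{Scal}}mI-\Ric$. Then $\tr Q=0$ and $\Ric+Q>0$.

We claim that there is a function $v$ on the regular part of $Y_i$ with $\Delta v<0$ and
\[
v=b+a\rho^{-1}-\omega\rho^2\quad\text{near each tip}.
\]
Here $\omega>0$, the constant $b$ depends on the tip, $a=a_i$ at the incoming tip, and $a=-1$ at the outgoing ones.

To see this, let $v_0$ be smooth and equal to $a\rho^{-1}$ near the tips, and define $\omega$ by
\[
-6\omega\Vol(Y_i):=\int_{Y_i}\Delta v_0=4\pi(a_i\epsilon_i^2-N_i\epsilon_{i+1}^2)<0 .
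\]
Solve $\Delta v_1=-6\omega-\Delta v_0$ in $W^{1,2}(Y_i)$. Near a tip, $v_1+\omega\rho^2$ is harmonic with finite energy. Since $\epsilon\leq1/3$, separation of variables shows that it equals $b+O(\rho^3)$, with the corresponding bounds on derivatives. Cutting off the $O(\rho^3)$ term of $v_0+v_1$ at a small radius gives $v$.

\smallskip
\textbf{Step 3.} Assembling the pieces.

Dilate $Y_i$ by a large factor $\Lambda_i$, multiplying $\rho$ by $\Lambda_i$ and the endomorphism $Q$ by $\Lambda_i^{-2}$. Starting from $Y_0$, join each outgoing tip of each copy of $Y_{i-1}$ to the incoming tip of a new copy of $Y_i$. This is done by replacing the two cones $\{\rho<2\rho_i\}$ with the part $\{|x|\leq2\rho_i\}$ of a neck of generation $i$. The metric, $\rho$ and $Q$ match exactly. Call the result $Y$.

On the copies of $Y_i$, set
\[
u:=c_{i+1}+\Lambda_i^{-1}v-\tfrac{16}5\rho^{-5/4}.
\]
Near an adjacent neck, of generation $j\in\{i,i+1\}$, this differs from the function $u_j$ in \eqref{E|ends} by $b\Lambda_i^{-1}-\omega\Lambda_i^{-3}\rho^2$. We cut this difference off on $\{2\rho_j\leq\rho\leq3\rho_j\}$, where it tends smoothly to zero as $\Lambda_i\to\infty$, and put $u:=u_j$ on the neck.

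The difference is superharmonic. On the cones $\{\rho\leq r_i\Lambda_i\}$, its first two derivatives are $O(\omega r_i^3\rho^{-2})$. So, for $r_i$ small and fixed and $\Lambda_i$ large, \eqref{E|slab} holds on these cones with constant $2C_*$.

The rest of the hub is the dilation of a fixed compact set. There $\rho$ is comparable to $\Lambda_i$ and $\Delta u\leq-c\Lambda_i^{-3}+O(\Lambda_i^{-13/4})$ for some $c>0$. Hence \eqref{E|slab} holds there with a constant independent of $\Lambda_i$. For large $\Lambda_i$, we have $1\leq u\leq3$ and Lemma \ref{L|slab} applies at every point.

Let $M$ be the region $\{0\leq t\leq u\}$ with the metric $G$, modified at all corners as in Step 1. It is smooth and has $\Ric_M>-m$. Its boundary consists of $S_1=\{t=0\}$, with $H=1$, and of a connected hypersurface $S$ with $H>-1$. It is complete, because each generation is compact and the length needed to cross a neck is bounded below.

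\smallskip
\textbf{Step 4.} The component $S$ is parabolic.

Over each neck of generation $i$, one side of the rectangle of Lemma \ref{L|finger} gives a product cylinder $[0,T_i]\times F_i\subset S$. Here $F_i\cong\bb T\times\bb S^2$ is compact and independent of $T_i$. There are $n_i:=N_0\cdots N_{i-1}$ such cylinders. They cut off compact subsets of $S$, which exhaust $S$ as $i\to\infty$.

Let $\phi_i$ be $1$ on the $i$-th compact set, linear along the cylinders, and $0$ beyond them. Then
\[
\int_S|\nabla\phi_i|^2=\frac{n_i\Vol(F_i)}{T_i}.
\]
Choosing $T_i:=i\,n_i\Vol(F_i)$ makes these energies tend to zero, so $S$ is parabolic.
\end{proof}

\section{Applications}

The proof of Corollary \ref{C1} follows the scheme of \cite[Corollary 1.7]{CM}, with surfaces of constant mean curvature in place of minimal ones.

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{T1}, it suffices to show that $S_1$ is parabolic. This is clear for $n=2$, so let $n=3$.

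Attach a collar to $M$, and let $E_1$ be its part over $S_1$. Minimize locally the functional $\mathrm{Per}(E)+2\Vol(E)$ among sets with $E_1\subset E\subset E_1\cup K$, and let the compact set $K$ exhaust $M$. A subsequence of minimizers converges to a set $E$, with $E_1\subset E\subset E_1\cup M$, which is minimizing under compactly supported changes respecting these inclusions.

By regularity for the obstacle problem (see \cite[Theorem 1.3]{HI}), $\partial E$ is a $C^{1,1}$ surface, and it is smooth with $H=-1$ away from $\partial M$. By our boundary assumptions and the strong maximum principle, a component of $\partial E$ that touches $\partial M$ is a component of $\partial M$ and again has $H=-1$ with respect to the outer normal of $E$. So every component $\Sigma$ of $\partial E$ is smooth, complete, two-sided, and minimizing on at least one side. Hence
\[
\int_\Sigma V\xi^2\leq\int_\Sigma|\nabla\xi|^2\quad\text{for all }\xi\in C_c^\infty(\Sigma),\qquad V:=|\II|^2+\Ric(\nu,\nu)\geq0 .
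\]
By the Gauss equation, $V=\frac12(\mathrm{Scal}+|\II|^2+4)-K_\Sigma\geq-K_\Sigma$. A complete surface with $-\Delta+K_\Sigma\geq0$ is not conformally covered by the disc \cite{FCS}, so $\Sigma$ is parabolic. The stability inequality then forces $V=0$. Therefore $\II=-g_\Sigma$ and $K_\Sigma\geq0$.

If $S_1\subset\partial E$, we are done. Otherwise, let $M'$ be the component of $\overline E\cap M$ containing $S_1$. It has at least one further boundary component, and all such components are parabolic, with $\II=-g_\Sigma$ and $K_\Sigma\geq0$. By \cite[Theorem 3.2]{CM}, which is the case $\kappa=-1$ of the theorem quoted in the Introduction with several such components allowed, $M'$ is a warped product over $S_1$. Thus $S_1$ is homothetic to a parabolic surface.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Some component of the complement of $\Sigma_1\cup\Sigma_2$ is adjacent to both hypersurfaces. Its metric completion has minimal boundary, with at least one component covering each $\Sigma_i$, with degree at most two. Finite covers of parabolic manifolds are parabolic, so Theorem \ref{T1} applies with $\delta=0$.
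\end{proof}

\section{Concluding remarks}

The difference between Theorems \ref{T1} and \ref{T2} can be located in \eqref{E|bar}. Where $0<\phi<1$, the hypersurface $S$ has to be a barrier for graphs of mean curvature $m\kappa$ from both sides. This means $H_S\geq|\kappa|$, which follows from $H_S\geq\kappa$ only when $\kappa\geq0$. Correspondingly, Lemma \ref{L|finger} uses the negative lower bounds at the end of its Step 2, where an infinite channel is made exactly flat and then closed.

Our examples do not decide whether one of the two assumptions $\II_S\geq-1$ and $\Ric_S\geq0$ of \cite{CM} is enough without the other when $\kappa=-1$ and $n\geq4$.

\end{document}
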